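\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise-recurrent dendrite maps: a short proof]{A short proof of the characterization of pointwise-recurrent dendrite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a continuous self-map of a dendrite is pointwise-recurrent exactly when it is a homeomorphism whose cut points are all periodic. If the dendrite has countably many endpoints, the endpoints are periodic too. These results are due to Naghmouchi and Blokh. Our argument follows the images of a single arc, and uses only basic topology of dendrites and the fact that recurrence passes to iterates.
\end{abstract}
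\maketitle

\section{\bf Introduction}

On many spaces, a map under which every point is recurrent has to be periodic or nearly so. This is the case for homeomorphisms of a dendrite, whose cut points are then periodic by a theorem of Gottschalk \cite{Go2}. For maps that are not assumed invertible, Mai \cite{Mai} settled the case of graphs: only periodic homeomorphisms and, up to conjugacy, irrational rotations occur. Yu, Wang and Shi \cite{YWS} extended this to quasi-graphs.

Naghmouchi \cite{Nag} characterized the pointwise-recurrent maps of two classes of dendrites, those with a discrete set of branch points and those with countably many endpoints. His proofs rely on the results of Mai and Shi \cite{MS} on periodic points and on his earlier study of monotone maps \cite{NagM}. Blokh \cite{Bl} then proved that pointwise recurrence is equivalent to the periodicity of all cut points on every uniquely arcwise connected, locally arcwise connected Hausdorff space, and so on every dendrite. The purpose of this note is to prove both theorems of \cite{Nag} by a shorter argument, with no hypothesis on the branch points. We first fix the terminology.

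A \emph{dendrite} is a compact, connected, locally connected metric space $(D,d)$ containing no simple closed curve. We always assume that $D$ has more than one point. We write $[x,y]$ for the unique arc from $x$ to $y$, with $[x,x]=\{x\}$, and we use round brackets to omit its ends. A point $x$ is a \emph{cut point} if $D\setminus\{x\}$ is disconnected, and an \emph{endpoint} otherwise. It is a \emph{branch point} if $D\setminus\{x\}$ has at least three components. The set of endpoints is denoted by $E(D)$, and $D$ is a \emph{tree} when $E(D)$ is finite.

A \emph{dendrite map} is a continuous map $f:D\to D$. Let $\mathbb N=\{1,2,\dots\}$, and let $\omega_f(x)$ be the set of limits of convergent subsequences of $(f^n(x))_{n\in\mathbb N}$. The point $x$ is
\begin{itemize}
\item[-] \emph{periodic} if $f^n(x)=x$ for some $n\in\mathbb N$;
\item[-] \emph{regularly recurrent} if each $\varepsilon>0$ admits an $N\in\mathbb N$ with $d(f^{kN}(x),x)<\varepsilon$ for every $k\in\mathbb N$;
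\item[-] \emph{recurrent} if $x\in\omega_f(x)$.
\end{itemize}
Each of these properties implies the next. The map $f$ is \emph{pointwise-periodic} (resp.\ \emph{pointwise-recurrent}) if all points are periodic (resp.\ recurrent).

We prove the following statements.

\begin{thm}\label{A}
For a map $f:D\to D$ of an arbitrary dendrite, assumed continuous, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is pointwise-recurrent;
\item[(ii)] every cut point of $D$ is periodic;
\item[(iii)] $f$ is a homeomorphism and every cut point of $D$ is periodic.
\end{itemize}
\end{thm}

\begin{cor}\label{reg}
Under a pointwise-recurrent dendrite map, every point is regularly recurrent.
\end{cor}

\begin{thm}\label{B}
On a dendrite with countably many endpoints, the pointwise-recurrent maps are exactly the pointwise-periodic homeomorphisms.
\end{thm}

\begin{cor}[\cite{Mai}]\label{tree}
If $f$ is a pointwise-recurrent map of a tree, then some iterate $f^N$, $N\in\mathbb N$, is the identity.
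\end{cor}

Theorem \ref{A} and Corollary \ref{reg} contain Theorem 1.1 and Corollaries 1.2 and 1.3 of \cite{Nag}, and Theorem \ref{B} is Theorem 1.5 there. Numbered statements of \cite{Nag}, \cite{Bl} and \cite{CRU} refer to the arXiv versions.

\begin{rem}
The closest earlier work is \cite{Bl}. It contains Theorem \ref{A}, and the statement of our main step, Lemma \ref{key}, is the dendrite case of \cite[Lemma 3.3]{Bl}. What we contribute is a short proof of that lemma and a direct passage from it to the theorems. Blokh constructs an infinite backward orbit, its limit, and an invariant set without periodic points. He prepares for this with results on periodic points in connected hulls of finite sets, obtained through retractions onto trees \cite[Section 2]{Bl}. We take just two preimages of one point, and a three-line induction then produces an arc that covers itself. No periodic point has to be located in this step. Blokh's methods give more than ours: they apply to non-compact spaces and describe the endpoints by adding machines, and we treat neither topic.

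Some ingredients are borrowed. Taking preimages along an arc that issues from a fixed point is done in both \cite{Nag} and \cite{Bl}. Chains of overlapping images of an arc, and points with a prescribed itinerary, are standard tools of interval dynamics (see \cite{BC}). The proof of injectivity is a variant of \cite[Lemma 2.5]{Nag} and \cite[Lemma 4.3]{CRU}. The use of countability in Section 4 follows the beginning of the proof of \cite[Lemma 4.2]{Nag}.
\end{rem}

\section{\bf Preliminaries}

We quote three textbook properties of a dendrite $D$.
\begin{itemize}
\item[(D1)] A connected subset of $D$ containing $x$ and $y$ contains $[x,y]$ \cite[Proposition 10.9]{Nad}.
\item[(D2)] Each endpoint has arbitrarily small open neighborhoods whose boundary is a single point \cite[Theorem 10.7]{Nad}.
\item[(D3)] Every continuous map $D\to D$ has a fixed point \cite[Theorem 10.31]{Nad}.
\end{itemize}
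By (D1), all points of an open arc $(x,y)$ are cut points, so the cut points are dense. Also by (D1), every dendrite map $f$ satisfies
\begin{equation}\label{ivt}
f([x,y])\supset[f(x),f(y)].
\end{equation}
By local connectedness, the components of $D\setminus\{x\}$ are open.

The next lemma is classical. We recall its proof for completeness.

\begin{lem}[Gottschalk \cite{Go1}, Erd\H{o}s and Stone \cite{ES}]\label{pow}
If $f$ is pointwise-recurrent, then so is $f^n$ for every $n\in\mathbb N$.
\end{lem}

\begin{proof}
Fix $x$ and put $W_i=\omega_{f^n}(f^i(x))$ for $i\ge0$. These sets are closed, $f(W_i)=W_{i+1}$, $W_{i+n}=W_i$, and their union is $\omega_f(x)$. So $x\in W_i$ for some $i$, which gives $W_0\subset W_i$. Applying $f^i$ repeatedly, we get $W_0\subset W_i\subset W_{2i}\subset\dots\subset W_{ni}=W_0$. Hence $x\in W_0$.
\end{proof}

Given a point $p\in D$, we order $D$ with $p$ as its root: $x\le y$ means $x\in[p,y]$, and $x<y$ means that moreover $x\ne y$. This partial order is linear on each arc $[p,y]$. Put
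\[
T(x)=\{y\in D:\ x\le y\}.
\]
For $x\neq p$, (D1) shows that $D\setminus T(x)$ is the component of $D\setminus\{x\}$ containing $p$. Consequently:
\begin{itemize}
\item[(O1)] $T(x)$ is closed, and a connected set that meets both $T(x)$ and $D\setminus T(x)$ contains $x$.
\end{itemize}
From \eqref{ivt}, applied to the arc $[p,y]$, we also get:
\begin{itemize}
\item[(O2)] If $g$ is a dendrite map fixing $p$ and $x\le g(y)$, then $x=g(z)$ for some $z\le y$.
\end{itemize}

\begin{lem}\label{key}
Let $g:D\to D$ be a pointwise-recurrent dendrite map, and order $D$ from a fixed point $p$ of $g$. Then no point $c$ satisfies $c<g(c)$.
\end{lem}

\begin{proof}
Suppose that $c<g(c)$. By (O2) there is $b\le c$ with $g(b)=c$, and $b\ne c$ because $c$ is not fixed. Thus $b<g(b)$, and repeating the argument gives points
\[
a<b<c<g(c),\qquad g(a)=b,\quad g(b)=c.
\]
The arcs $I=[p,a]$ and $J=[b,c]$ are disjoint.

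\medskip
\textit{Claim 1. For every $k\ge0$, the set $g^k(J)$ meets $T(c)$.}

This is clear for $k=0$; assume it for $k$. If $c\in g^k(J)$, then $g^{k+1}(J)$ contains $g(c)\in T(c)$. If $c\notin g^k(J)$, then $g^k(J)\subset T(c)$ by (O1), and $g^{k+1}(J)$ contains $g^{k+1}(b)=g^k(c)\in T(c)$.

\medskip
\textit{Claim 2. Some iterate $h=g^k$ satisfies $h(J)\supset J$ and $h(I)\supset J$.}

The point $a$ is recurrent and lies outside the closed set $T(b)$. So there is $k\ge2$ with $g^k(b)=g^{k+1}(a)\notin T(b)$. Put $h=g^k$. The connected set $h(J)$ has a point outside $T(b)$ and, by Claim 1, a point in $T(c)\subset T(b)$. By (O1) it contains both $b$ and $c$, hence it contains $J$. Next, \eqref{ivt} gives $g^2(I)\supset[p,c]$ and $g([p,c])\supset[p,c]$. Therefore $h(I)\supset[p,c]\supset J$.

\medskip
By Claim 2, a point of $J$ can be pulled back under $h$ any number of times within $J$, and then once more into $I$. So the decreasing compact sets
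\[
K_n=\{z\in I:\ h(z),h^2(z),\dots,h^n(z)\in J\},\qquad n\in\mathbb N,
\]
are non-empty, and they have a common point $z$. Then $\omega_h(z)\subset J$ while $z\notin J$. Thus $z$ is not recurrent for $h$, contrary to Lemma \ref{pow}.
\end{proof}

\section{\bf Proof of Theorem \ref{A} and Corollary \ref{reg}}

\begin{proof}[Proof of Theorem \ref{A}]
(i)$\Rightarrow$(ii). Order $D$ from a fixed point $p$ of $f$, which exists by (D3). By Lemma \ref{pow}, Lemma \ref{key} applies to every iterate of $f$.

Let $x\ne p$ be a cut point, and let $A$ be a component of $D\setminus\{x\}$ that does not contain $p$. Then $A$ is open and all its points are $>x$. Take $y\in A$ and, by recurrence, $n\in\mathbb N$ with $f^n(y)\in A$. By (O2), $x=f^n(z)$ for some $z\le y$. The points $x$ and $z$ both lie on $[p,y]$, so they are comparable.

If $z<x$, then $z<f^n(z)$, which Lemma \ref{key} forbids. If $z>x$, then $z\in(x,y]\subset A$, so by recurrence $f^m(z)\in A$ for some $m>n$. This gives $x<f^m(z)=f^{m-n}(x)$, which is also forbidden. Hence $z=x$, that is, $f^n(x)=x$.

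\medskip
(ii)$\Rightarrow$(iii). The compact set $f(D)$ contains the dense set of cut points, so $f$ is onto. It remains to prove that $f$ is injective. Two periodic points with the same image are equal, so $f$ is injective on the set of cut points.

Suppose that $f(a)=f(b)$ with $a\ne b$. As $f$ is injective on $(a,b)$, there is $c\in(a,b)$ with $f(c)\ne f(a)$. By \eqref{ivt}, a point of $(f(a),f(c))=(f(b),f(c))$ has one preimage in $(a,c)$ and another in $(c,b)$. These are distinct cut points, a contradiction.

\medskip
(iii)$\Rightarrow$(i). Cut points are periodic, so it suffices to show that each endpoint $e$ is regularly recurrent. Let $0<\varepsilon<\operatorname{diam}D$. By (D2), $e$ has an open neighborhood $V$ of diameter less than $\varepsilon$ whose boundary is a single point $c$. Since $\overline V\ne D$, the point $c$ is a cut point. The component $A$ of $D\setminus\{c\}$ containing $e$ misses the boundary of $V$, so $A\subset V$.

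Choose $c'\in(c,e)\subset A$ and $N\in\mathbb N$ such that $f^N$ fixes the cut points $c$ and $c'$. The homeomorphism $f^N$ permutes the components of $D\setminus\{c\}$ and fixes a point of $A$. Hence $f^N(A)=A$, and $d(f^{kN}(e),e)<\varepsilon$ for all $k\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reg}]
A pointwise-recurrent map satisfies (iii). We have just seen that (iii) makes every point regularly recurrent.
\end{proof}

\section{\bf Proof of Theorem \ref{B} and Corollary \ref{tree}}

\begin{proof}[Proof of Theorem \ref{B}]
A pointwise-periodic map is pointwise-recurrent. Conversely, let $f$ be pointwise-recurrent and let $E(D)$ be countable. By Theorem \ref{A}, $f$ is a homeomorphism. Fix $x\in D$.

The set $\omega_f(x)$ contains a periodic point $q$. Indeed, if it contains a cut point, that point is periodic by Theorem \ref{A}. Otherwise $\omega_f(x)\subset E(D)$ is a non-empty countable compact set, so by Baire's theorem it has an isolated point $q$. The orbit of $q$ stays in $\omega_f(x)$ and $q$ is recurrent, so $q$ is periodic.

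Given $\varepsilon>0$, Corollary \ref{reg} provides $N\in\mathbb N$ with $d(f^{kN}(x),x)<\varepsilon$ for all $k$. Write $q=\lim_j f^{n_j}(x)$. After passing to a subsequence, there is $i\in\mathbb N$ such that $N$ divides every $n_j+i$. Then $f^i(q)=\lim_j f^{n_j+i}(x)$ is at distance at most $\varepsilon$ from $x$. Since $\varepsilon$ is arbitrary and the orbit of $q$ is finite, $x$ belongs to this orbit. So $x$ is periodic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tree}]
By Theorem \ref{B}, $f$ is a pointwise-periodic homeomorphism. Choose $N$ so that $f^N$ fixes each of the finitely many endpoints. On an arc joining two endpoints, $f^N$ is an increasing homeomorphism all of whose points are periodic, so it is the identity there. Such arcs cover the tree.
\end{proof}

\end{document}
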